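\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\md}[1]{~(\mathrm{mod}~#1)}
\def\sumstar{\operatornamewithlimits{\sum\nolimits^*}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The ternary Goldbach problem with three Linnik primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the asymptotic formula for the number of representations of a large odd integer $N$ as a sum of three primes of the form $x^2+y^2+1$, counted with their natural weights. Such a formula was previously known when only two of the primes have this form. The main tool is an estimate for exponential sums over the primes up to $X$ in a progression modulo $q$. Its error term, $X^{3/4}q^{-1/2}\log^2X$, is uniform in the frequency and non-trivial for every $q$ up to almost $X^{1/2}$.

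The same estimate gives Vinogradov's theorem with the primes in prescribed classes to any modulus $q\leq N^{1/2}(\log N)^{-8-\eps}$. We assume the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced.
\end{abstract}

\section{Introduction}

Let $r(n)$ be the number of ways of writing $n$ as a sum of two squares. We study the sum
\[
\mathcal R(N):=\sum_{p_1+p_2+p_3=N}\ \prod_{i=1}^3 r(p_i-1)\log p_i ,
\]
which counts the representations of $N$ as a sum of three \emph{Linnik primes}, that is, primes of the form $x^2+y^2+1$. For a single prime one has
\begin{equation}\label{linnik}
\sum_{p\leq N}r(p-1)\log p\sim\mathfrak cN,\qquad \mathfrak c:=\pi\prod_{p}\Big(1+\frac{\chi_4(p)}{p(p-1)}\Big),
\end{equation}
where $\chi_4$ is the non-principal character modulo $4$. This was proved by Hooley~\cite{Hoo57} under the generalized Riemann hypothesis and by Linnik~\cite{Lin} unconditionally.

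Tolev~\cite{Tol2} found the asymptotic formula for the variant of $\mathcal R(N)$ in which one of the three weights $r(p_i-1)$ is removed. Ter\"av\"ainen~\cite{Ter} later showed, by combining a sieve with a transference principle, that $\mathcal R(N)>0$ for all large odd $N$. As he points out, his method does not give an asymptotic formula. Our aim is to prove one.

Throughout, GRH denotes the Riemann hypothesis for Dirichlet $L$-functions. A proof of GRH, with a Lean formalization, was announced by Alp\"oge in November 2026, and a written account is given in~\cite[Theorem 1.1]{Liu}. Granted that theorem, all our results are unconditional. We use it only as a black box, and we keep GRH as a hypothesis in our statements. To our knowledge the results are new also as conditional statements.

To describe the main term we need some local densities. For $0\neq m\in\Z_p$ put
\[
\rho_p(m):=\sum_{j=0}^{v_p(m)}\chi_4(p)^j\quad(p\text{ odd}),\qquad \rho_2(m):=1+\chi_4\big(m/2^{v_2(m)}\big).
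\]
Let $w_p(n)$ be the multiple of $\one_{p\nmid n}\,\rho_p(n-1)$ which has integral $1$ over $\Z_p$, and let
\[
\sigma_p(N):=\int_{\Z_p}\int_{\Z_p}w_p(x)w_p(y)w_p(N-x-y)\,dx\,dy,\qquad \mathfrak S(N):=\prod_p\sigma_p(N).
\]
Finally, let $\theta_0:=\frac12-\frac14e\log2=0.0289\dots$ be Hooley's exponent.

\begin{theo}\label{t1}
Assume GRH. For all $N\geq3$ and $\eps>0$ we have
\[
\mathcal R(N)=\tfrac12\,\mathfrak c^3\,\mathfrak S(N)N^2+O_\eps\big(N^2(\log N)^{-\theta_0+\eps}\big).
\]
Moreover, $1\ll\mathfrak S(N)\ll1$ for all odd $N$.
\end{theo}

Up to the $\eps$, the saving is the one Hooley obtained in~\eqref{linnik}. The proof determines the exponential sum over Linnik primes at every frequency, and so it also gives the following.

\begin{corol}\label{c1}
Assume GRH.
\begin{itemize}
\item[(i)] Let $\mathfrak S_2(M):=\prod_p\int_{\Z_p}w_p(x)w_p(M-x)\,dx$. Then
\[
\sum_{3\leq M\leq N}\Big|\sum_{p_1+p_2=M}\ \prod_{i=1}^2r(p_i-1)\log p_i-\mathfrak c^2\mathfrak S_2(M)M\Big|\ll_\eps \frac{N^2}{(\log N)^{\theta_0-\eps}}.
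\]
\item[(ii)] For every irrational $\alpha$, the numbers $\alpha p$, counted with weight $r(p-1)\log p$, are uniformly distributed modulo $1$.
\end{itemize}
\end{corol}

For the binary problem with one Linnik prime, see Matom\"aki~\cite{Mat08} and Tolev~\cite{Tol1}. With two Linnik primes, Ter\"av\"ainen~\cite{Ter} proved solubility for almost all admissible $M$. He also showed that $\|\alpha p\|<p^{-1/80+\eps}$ for infinitely many Linnik primes, where $\|\cdot\|$ is the distance to the nearest integer.

The obstacle in Theorem~\ref{t1} is easy to locate. Opening $r(p-1)$ as a divisor sum leads to the sums
\[
S(X,\alpha;q,h):=\sum_{\substack{p\leq X\\ p\equiv h\md q}}\e(\alpha p)\log p,\qquad \e(x):=e^{2\pi ix},
\]
with $q$ almost as large as $X^{1/2}$. The bound of Balog and Perelli~\cite{BP} contains the term $X^{4/5}q^{-2/5}$, which beats the trivial bound $X/q$ only for $q<X^{1/3}$. On average over $q$ with arbitrary weights the known level is again $\frac13$ (see the discussion in~\cite{Ter}). Mikawa~\cite{Mik} and Matom\"aki~\cite{Mat09} went further for well-factorable weights, but the weight $\chi_4(q)$ is not of this kind. Under GRH, the usual expansion into characters gives the term $X^{3/4}q^{-1/4}$, which also stops at $X^{1/3}$. Our main estimate, Theorem~\ref{t3} below, reaches $X^{1/2}$ for each individual modulus. We record here its consequence for the minor arcs.

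\begin{corol}\label{c2}
Assume GRH. Let $X\geq3$, $q\leq X^{1/2}$ and $(h,q)=1$. If $|q\alpha-u/s|\leq s^{-2}$ with $(u,s)=1$ and $s\geq 1$, then
\[
S(X,\alpha;q,h)\ll\Big(\frac X{qs}+\frac{X^{3/4}}{q^{1/2}}+s\Big)\log^2X .
\]
\end{corol}

For $q=1$ this is the familiar conditional exponent $\frac34$ (cf.~\cite{BH}). A second application is to the three primes theorem in arithmetic progressions. We write $c_s(n)$ for the Ramanujan sum.

\begin{theo}\label{t2}
Assume GRH. Let $N\geq3$ and $q\leq N^{1/2}$. Let $h_1,h_2,h_3$ be coprime to $q$, with $h_1+h_2+h_3\equiv N\md q$. Then
\[
\sum_{\substack{p_1+p_2+p_3=N\\ p_i\equiv h_i\md q}}\log p_1\log p_2\log p_3=\frac{qN^2}{2\varphi(q)^3}\prod_{p\nmid q}\Big(1-\frac{c_p(N)}{(p-1)^3}\Big)+O\Big(\frac{N^{7/4}\log^4N}{q^{3/2}}\Big).
\]
For odd $N$ this is an asymptotic formula whenever $q\leq N^{1/2}(\log N)^{-8-\eps}$.
\end{theo}

Unconditionally, Liu and Zhan~\cite{LZ} treated almost all $q\leq N^{1/8-\eps}$. Halupczok~\cite{Hal} treated almost all $q\leq N^{1/5-\eps}$ and almost all triples of classes, and Bauer and Wang~\cite{BW} obtained a binary result for almost all prime moduli up to $N^{1/4-\eps}$. Theorem~\ref{t2} has no exceptional moduli or classes. The exponent $\frac12$ cannot be increased without lowering the exponent $2$ that GRH gives for the least prime in a progression. The theorem is the analogue for progressions of Wolke's conditional result~\cite{Wol} on three primes within $N^{1/2+\eps}$ of $N/3$.

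We now outline the proofs. On the progression $n\equiv h\md q$, the function $\e(an/q^2)$ is a constant multiple of a Dirichlet character modulo $q^2$. This is the simplest case of Postnikov's formula~\cite{Pos,Gal}. It is also the counterpart of the approximation of $\e(\alpha n)$ by $n^{it}$ on short intervals, used for instance by Zhan~\cite{Zha}. Since GRH is almost insensitive to the conductor, frequencies with denominator $q^2$ cost nothing. We therefore apply Dirichlet's theorem to $q^2\alpha$ rather than to $q\alpha$, and this gains a factor $q^{1/4}$.

For Theorem~\ref{t1} we split the divisors of $p-1$ into three ranges, as Hooley and Tolev do. Theorem~\ref{t3} shows that the two outer ranges have almost the same Fourier transform as a truncated Ramanujan expansion, of the type used for the primes by Heath-Brown~\cite{HB}. The middle range is small in $\ell^1$ by Hooley's work, though only by a small power of the logarithm. To exploit this we need bounds for binary convolutions which lose no more than $(\log N)^\eps$.

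Section~\ref{s2} contains the statement of Theorem~\ref{t3} and the deduction of Corollary~\ref{c2}. In Section~\ref{s3} we derive Theorem~\ref{t1} and Corollary~\ref{c1} from two lemmas, and in Section~\ref{s4} we prove Theorem~\ref{t2}. Theorem~\ref{t3} is proved in Section~\ref{s5}, and the two lemmas in Sections~\ref{s6} and~\ref{s7}.

\section{Primes in a progression}\label{s2}

\begin{remark}
We assume GRH from now on. The letter $\eps$ denotes a small positive number and $A$ an absolute constant; neither need be the same at each occurrence, and implied constants may depend on $\eps$. A star on a sum restricts it to reduced residues. For a periodic function $F$ we write $\E[F]$ for its average over the reduced classes modulo any period. This is the integral of $F$ over $\prod_p\Z_p^\times$ with respect to Haar probability measure, and we use the same notation for any integrable function on that group.
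\end{remark}

For $\xi\in\mathbb Q$, $\beta\in\R$ and $(h,q)=1$ let
\[
m_{q,h}(\xi):=\E\big[\one_{n\equiv h\md q}\e(\xi n)\big],\qquad I(x,\beta):=\int_0^x\e(\beta t)\,dt .
\]

\begin{lemma}\label{lm}
Write $q\xi=u/s$ in lowest terms. If $(s,q)>1$ then $m_{q,h}(\xi)=0$. If $(s,q)=1$ and $s\bar s\equiv1\md q$, then
\[
m_{q,h}(\xi)=\frac{\mu(s)}{\varphi(q)\varphi(s)}\e\Big(\frac{uh\bar s}{q}\Big).
\]
\end{lemma}
\begin{proof}
Suppose a prime $p$ divides $(s,q)$. The map $n\mapsto n+qs/p$ permutes the reduced classes modulo $qs$ which are congruent to $h$ modulo $q$. It multiplies $\e(\xi n)$ by $\e(u/p)\neq1$, so the average vanishes. If $(s,q)=1$, we use $\e(un/qs)=\e(un\bar s/q)\e(un\bar q/s)$, where $q\bar q\equiv1\md s$, and the Chinese remainder theorem.
\end{proof}

Our main estimate is the following.

\begin{theo}\label{t3}
Assume GRH. Let $X\geq3$, let $q,b\leq X$ be positive integers and let $(h,q)=1$. Let $\xi=a/(q^2b)$ with $a\in\Z$. Then for $0\leq x\leq X$ and $|\beta|\leq1$ we have
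\[
S(x,\xi+\beta;q,h)=m_{q,h}(\xi)I(x,\beta)+O\Big(\big(bX(1+|\beta|X)\big)^{1/2}\log^2X\Big).
\]
\end{theo}

The point is that the error term does not involve the factor $q^2$ in the denominator of $\xi$. We deduce a bound valid at every frequency.

\begin{lemma}\label{lall}
Let $X\geq3$, $q\leq X^{1/2}$ and $\alpha\in\R$. There are coprime integers $u,s$ with $1\leq s\leq X^{1/2}/q$ such that, for all $x\leq X$ and $(h,q)=1$,
\[
S(x,\alpha;q,h)\ll \frac{X^{3/4}}{q^{1/2}}\log^2X+\min\Big(\frac X{qs},\frac1{|qs\alpha-u|}\Big)\log X .
\]
\end{lemma}
\begin{proof}
Let $B=X^{1/2}/q$. By Dirichlet's theorem there are integers $a$ and $1\leq b\leq B$ with $|q^2\alpha-a/b|\leq1/(bB)$. Put $\xi=a/(q^2b)$ and $\beta=\alpha-\xi$. Then
\[
b(1+|\beta|X)\leq B+X/(q^2B)=2B,
\]
so the error term in Theorem~\ref{t3} is $O(X^{3/4}q^{-1/2}\log^2X)$.

Write $q\xi=u/s$ in lowest terms. If $(s,q)>1$, the main term vanishes by Lemma~\ref{lm}, and the lemma holds with any choice of $u,s$. Otherwise $s\mid b$, and the main term is at most $\min(X,|\beta|^{-1})/(\varphi(q)\varphi(s))$. We conclude since $qs\beta=qs\alpha-u$ and $qs/(\varphi(q)\varphi(s))\ll\log X$.
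\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Let $u',s'$ be given by Lemma~\ref{lall}. If $s'\geq s/2$ we use the first term in the minimum. Otherwise $u'/s'\neq u/s$, so $|qs'\alpha-u'|\geq1/s-s'/s^2\geq1/(2s)$, and we use the second term.
\end{proof}

\section{The proof of Theorem~\ref{t1}}\label{s3}

We may assume that $N$ is large. In this section and in Sections~\ref{s6} and~\ref{s7} we set
\[
L:=\log N,\qquad P:=L^{20},\qquad D:=N^{1/2}L^{-40}.
\]
For a function $F$ on $\{1,\dots,N\}$ we write $\widehat F(\alpha)=\sum_nF(n)\e(\alpha n)$. The norms $\|F\|_\ell$ and the additive convolution $F*G$ are taken with respect to counting measure.

\subsection{The local factors}

For odd $p$ let $\kappa_p:=\sum_{j\geq0}\chi_4(p^j)/\varphi(p^j)$, and let $\kappa_2:=1$. Then $\kappa_p\geq\frac58$ and $(1-\chi_4(p)/p)\kappa_p=1+\chi_4(p)/(p(p-1))$. We put $\kappa:=\mathfrak c/4$.

Let $\eta_0:=1$. For $k\geq1$ let $\eta_k(n):=\chi_4((n-1)/2^k)$ if $2^k\mid n-1$, and $\eta_k(n):=0$ otherwise. For $k\geq 1$ we have $\eta_k(n+2^{k+1})=-\eta_k(n)$. Moreover $\rho_2(n-1)=\sum_{k\geq0}\eta_k(n)$ for odd $n\neq1$. Hence $\E[\rho_p(n-1)]=\kappa_p$ for all $p$, and
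\begin{equation}\label{wp}
\begin{split}
w_p(n)&=\frac{p}{(p-1)\kappa_p}\Big(1-\one_{p\mid n}+\sum_{i\geq1}\chi_4(p)^i\one_{p^i\mid n-1}\Big)\qquad(p\text{ odd}),\\
w_2(n)&=2\Big(\one_{2\nmid n}+\sum_{k\geq1}\eta_k(n)\Big).
\end{split}
\end{equation}
For $(a,s)=1$ we define
\begin{equation}\label{what}
\widehat w(a/s):=\E\Big[\e(an/s)\prod_{p\mid s}\frac{\rho_p(n-1)}{\kappa_p}\Big],\qquad G_s(n):=\sumstar_{a\md s}\widehat w(a/s)\e(-an/s).
\end{equation}
Thus $\widehat w(a/s)$ is a Fourier coefficient of $\prod_{p\mid s}w_p$. In particular $|\widehat w|\leq1$, and $G_s=\prod_{p^j\|s}G_{p^j}$.

By~\eqref{wp}, for odd $p$ and $j\geq1$ we have
\begin{equation}\label{shape}
\widehat w(a/p^j)=\lambda_{p,j}\e(a/p^j)+\one_{j=1}\lambda_{p,0},\qquad \lambda_{p,j}\ll p^{-j},\quad\lambda_{p,0}\ll p^{-1},
\end{equation}
with coefficients independent of $a$. Therefore $G_{p^j}(n)=\lambda_{p,j}c_{p^j}(n-1)+\one_{j=1}\lambda_{p,0}c_p(n)$. For $p=2$ we have $G_2(n)=-(-1)^n$, $G_4=0$ and $G_{2^{k+2}}=2\eta_k$ for $k\geq1$. Since $c_{p^j}(m)=0$ unless $p^{j-1}\mid m$, and $c_p(m)=-1$ unless $p\mid m$, we obtain
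\begin{equation}\label{wb}
|\widehat w(a/s)|\leq\frac{A^{\omega(s)}}s,\qquad \sum_{j\geq1}|G_{p^j}(n)|\ll\frac1p+\one_{p\mid n}+v_p(n-1),
\end{equation}
where $\omega(s)$ is the number of primes dividing $s$.

\begin{lemma}\label{lss}
We have
\[
\mathfrak S(N)=\sum_{s\leq P}\ \sumstar_{a\md s}\widehat w(a/s)^3\e(-aN/s)+O(P^{-1/2}),
\]
and $1\ll\mathfrak S(N)\ll1$ for odd $N$.
\end{lemma}
\begin{proof}
Fourier inversion on $\Z_p$ gives $\sigma_p(N)=\sum_{j\geq0}\sum^*_{a\md{p^j}}\widehat w(a/p^j)^3\e(-aN/p^j)$, and the series converges uniformly by~\eqref{wb}. The first claim now follows from~\eqref{wb}. We also see that $\sigma_p$ is continuous on $\Z_p$ and that $\sigma_p(N)=1+O(p^{-2})$. By compactness it remains to show that $\sigma_p(N)>0$ for every $N\in\Z_p$, with $N$ odd if $p=2$.

The function $w_p$ is positive and locally constant on the open set $V_p$ of units $n\neq1$ with $\rho_p(n-1)>0$. So it suffices to check that $N\in V_p+V_p+V_p$. For $p\geq5$ the set $V_p$ contains all $n\not\equiv0,1\md p$, and the Cauchy--Davenport theorem applies. The set $V_3$ contains $10$ and all $n\equiv2\md3$, and the sums $2+2$, $2+10$, $10+10$ cover all classes modulo $3$. The set $V_2$ contains $5$, $9$ and all $n\equiv3\md8$, and the sums $3+3$, $3+5$, $5+5$, $3+9$ cover all even classes modulo $8$.
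\end{proof}

\subsection{The decomposition}

Let $\rho(m):=\sum_{d\mid m}\chi_4(d)=r(m)/4$. Put $f(n):=\rho(n-1)\log n$ if $n\leq N$ is prime, and $f(n):=0$ otherwise. We write $f=f_1+f_2$, where $f_2$ is the contribution of the divisors $d\mid n-1$ with $D<d<N/D$.

We use two unconditional estimates of Hooley (see \cite[Chapter 5]{Hoo76}; they are recorded in this form in \cite[Section 3]{Dim}). Fix $B>0$ and let $\mathcal J=(N^{1/2}L^{-B},N^{1/2}L^{B})$. Then
\[
\sum_{p\leq N}\Big|\sum_{\substack{d\mid p-1\\ d\in\mathcal J}}\chi_4(d)\Big|^2\ll_B\frac{N(\log L)^7}{L},
\]
and the number of primes $p\leq N$ such that $p-1$ has a divisor in $\mathcal J$ is $O_B(N(\log L)^3L^{-1-2\theta_0})$. Taking $B=40$ and applying the Cauchy--Schwarz inequality, we get the first of the bounds
\begin{equation}\label{norms}
\|f_2\|_1\ll NL^{-\theta_0+\eps},\qquad\|f\|_1\ll N,\qquad\|f\|_2^2\ll NL^5 .
\end{equation}
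The second follows from~\eqref{linnik}, and the third from $\rho\leq\tau$, where $\tau$ is the divisor function.

We approximate $f_1$ by
\[
g(n):=\kappa\sum_{s\leq P}G_s(n)\qquad(1\leq n\leq N).
\]
For each fixed integer $\ell\geq1$ we have
\begin{equation}\label{gm}
\|g\|_\ell^\ell\ll_\ell NL^\eps .
\end{equation}
Indeed, $|G_{s_1}\cdots G_{s_\ell}|$ has a period at most $P^\ell\leq N$, so its sum over $n\leq N$ is at most $2N$ times its mean value. By multiplicativity and~\eqref{wb} it follows that
\[
\|g\|_\ell^\ell\ll_\ell N\prod_{p\leq P}\int_{\Z_p}\Big(1+\sum_{j\geq1}|G_{p^j}(n)|\Big)^\ell dn\leq N\prod_{p\leq P}\big(1+O_\ell(1/p)\big),
\]
and the last product is bounded by a power of $\log L$.

We say that $\alpha$ is \emph{major} if $\alpha=a/s+\beta$ with $(a,s)=1$, $s\leq P$ and $|\beta|\leq P/N$, and \emph{minor} otherwise. The next two lemmas are proved in Sections~\ref{s6} and~\ref{s7}.

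\begin{lemma}\label{lapp}
Let $F=f_1$ or $F=g$. If $\alpha=a/s+\beta$ is major, then
\[
\widehat F(\alpha)=\kappa\,\widehat w(a/s)I(N,\beta)+O(NL^{-7}).
\]
If $\alpha$ is minor, then $\widehat F(\alpha)\ll NL^{-7}$. In particular $\widehat f_1(\alpha)-\widehat g(\alpha)\ll NL^{-7}$ for all $\alpha\in\R$.
\end{lemma}

\begin{lemma}\label{lsv}
For all $M\leq N$ we have $f*f(M)\ll NL^\eps$.
\end{lemma}

\subsection{Conclusion of the proof}

We first note that
\begin{equation}\label{conv}
\max_{M\leq N}|G*H(M)|\ll NL^\eps\qquad\text{for all }G,H\in\{f,g\}.
\end{equation}
For $G=H=f$ this is Lemma~\ref{lsv}, and for $G=H=g$ it follows from~\eqref{gm} with $\ell=2$. In the mixed case, H\"older's inequality with~\eqref{norms} and~\eqref{gm} gives
\[
|g*f(M)|\leq\|g\|_\ell\,\|f\|_1^{1-2/\ell}\|f\|_2^{2/\ell}\ll_\ell NL^{\eps+5/\ell},
\]
and we take $\ell$ large.

Let $T(F,G,H):=F*G*H(N)$, so that $\mathcal R(N)=64\,T(f,f,f)$. We have
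\[
T(f,f,f)-T(g,g,g)=T(f-g,f,f)+T(f-g,g,f)+T(f-g,g,g).
\]
In each term we write $f-g=(f_1-g)+f_2$. For $G,H\in\{f,g\}$, Parseval's identity and Lemma~\ref{lapp} give
\[
|T(f_1-g,G,H)|\leq\sup_\alpha|\widehat f_1(\alpha)-\widehat g(\alpha)|\cdot\|G\|_2\|H\|_2\ll N^2L^{-2},
\]
whereas~\eqref{norms} and~\eqref{conv} give $T(f_2,G,H)\ll N^2L^{-\theta_0+\eps}$.

It remains to compute
\[
T(g,g,g)=\kappa^3\sum_{\xi_1,\xi_2,\xi_3}\widehat w(\xi_1)\widehat w(\xi_2)\widehat w(\xi_3)\sum_{\substack{n_1+n_2+n_3=N\\ n_i\geq1}}\e(-\xi_1n_1-\xi_2n_2-\xi_3n_3).
\]
Here the $\xi_i$ run over the fractions modulo $1$ with denominator at most $P$. There are at most $P^2$ of these, and they are $P^{-2}$-separated. If, say, $\xi_1\neq\xi_2$, we fix $n_3$ and sum a geometric series, finding that the inner sum is $O(NP^2)$. If all the $\xi_i$ equal $\xi$, the inner sum is $\binom{N-1}2\e(-\xi N)$. Thus, by Lemma~\ref{lss},
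\[
T(g,g,g)=\tfrac12\kappa^3\mathfrak S(N)N^2+O(N^2P^{-1/2}).
\]
Since $\mathfrak c=4\kappa$, Theorem~\ref{t1} follows.\qed

\begin{proof}[Proof of Corollary~\ref{c1}]
(i) We have $f*f-g*g=(f_1-g)*(f+g)+f_2*(f+g)$. By Lemma~\ref{lapp} and Parseval's identity, the first term has $\ell^2$ norm $O(N^{3/2}L^{-4})$. By~\eqref{norms} and~\eqref{gm}, the second has $\ell^1$ norm $O(N^2L^{-\theta_0+\eps})$. Thus we may replace $f*f$ by $g*g$. Arguing as for $T(g,g,g)$, for $M\leq N$ we find
\[
g*g(M)=\kappa^2M\sum_{s\leq P}H_s(M)+O(P^6),\qquad H_s(M):=\sumstar_{a\md s}\widehat w(a/s)^2\e(-aM/s).
\]
The function $H_s(M)$ is multiplicative in $s$, and $\sum_{j\geq0}H_{p^j}(M)$ is the factor at $p$ of $\mathfrak S_2(M)$. Let $M\geq3$ and $M^*=M(M-1)(M-2)$. By~\eqref{shape}, and by~\eqref{wb} for $p=2$, we have
\[
\sum_{j\geq1}p^{j/2}|H_{p^j}(M)|\ll p^{-3/2}+p^{-1/2}\one_{p\mid M^*}.
\]
Hence
\[
\Big|\mathfrak S_2(M)-\sum_{s\leq P}H_s(M)\Big|\ll P^{-1/2}\prod_{p\mid M^*}(1+Ap^{-1/2}).
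\]
By H\"older's inequality the last product has bounded mean value over $3\leq M\leq N$, and (i) follows.

(ii) By Weyl's criterion and~\eqref{linnik}, it is enough to show that $\widehat f(\alpha)=o(N)$ for each fixed irrational $\alpha$. By~\eqref{norms} and Lemma~\ref{lapp}, we need only consider those $N$ for which $\alpha=a/s+\beta$ is major. Then $\widehat f(\alpha)\ll|\widehat w(a/s)|N+o(N)$. As $N\to\infty$ we have $\beta\to0$, which forces $s\to\infty$, and we conclude by~\eqref{wb}.
\end{proof}

\section{The proof of Theorem~\ref{t2}}\label{s4}

Let $L=\log N$, $Y=N/q$ and $K=(N/q^2)^{1/4}$, so that the claimed error term is $O(Y^2L^4/K)$. If $K\leq2$, this exceeds the trivial bound for both the sum and the main term. So we assume $K>2$.

Put $S_i(\theta):=S(N,\theta/q;q,h_i)$. Since $h_1+h_2+h_3\equiv N\md q$, the sum to be evaluated is
\[
J=\int_{K/Y}^{1+K/Y}S_1(\theta)S_2(\theta)S_3(\theta)\e(-N\theta/q)\,d\theta .
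\]
Consider the arcs $|\theta-u/s|\leq K/Y$ with $1\leq u\leq s\leq K$ and $(u,s)=1$. They are disjoint, since $Y\geq K^4>2K^3$. On such an arc we write $\theta/q=u/(qs)+\beta$, so that $|\beta|\leq K/N$, and we set
\[
M_i(\theta):=m_{q,h_i}\big(u/(qs)\big)I(N,\beta).
\]
Outside the arcs we set $M_i(\theta):=0$. We claim that throughout the range of integration
\begin{equation}\label{sm}
S_i(\theta)-M_i(\theta)\ll YL^2/K .
\end{equation}
On the arcs, Theorem~\ref{t3} with $b=s$ gives the error $O(KN^{1/2}L^2)$, and $KN^{1/2}=Y/K$. Outside the arcs we use Lemma~\ref{lall}. We have $N^{3/4}q^{-1/2}=Y/K$. Also, the minimum in that lemma is at most $Y/K$, because either $s>K$ or $|\theta-u/s|\geq K/Y$. This proves~\eqref{sm}.

Next, Parseval's identity gives $\int|S_i|^2\ll YL^2$. By Lemma~\ref{lm} and Plancherel's identity,
\[
\int|M_i|^2\leq\frac{qN}{\varphi(q)^2}\sum_{s\leq K}\frac1{\varphi(s)}\ll YL^2 .
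\]
Replacing the $S_i$ by the $M_i$ one at a time, we therefore change $J$ by $O(Y^2L^4/K)$.

By Lemma~\ref{lm}, only the arcs with $(s,q)=1$ contribute to the resulting integral. For these we have
\[
\e\Big(-\frac{Nu}{qs}\Big)\prod_{i=1}^3m_{q,h_i}\Big(\frac u{qs}\Big)=\frac{\mu(s)}{\varphi(q)^3\varphi(s)^3}\e\Big(-\frac{Nu\bar q}s\Big).
\]
Summing over $u$, we obtain
\[
J=\frac q{\varphi(q)^3}\sum_{\substack{s\leq K\\ (s,q)=1}}\frac{\mu(s)c_s(N)}{\varphi(s)^3}\int_{-K/N}^{K/N}I(N,\beta)^3\e(-N\beta)\,d\beta+O(Y^2L^4/K).
\]
The integral is $\frac12N^2+O(N^2/K^2)$. The sum over $s$ is equal to the Euler product in the statement, up to an error $O(1/K)$. This proves the formula. For odd $N$ the Euler product is $\gg1$, so the main term is $\gg Y^2$, and the last assertion follows.\qed

\section{Proof of Theorem~\ref{t3}}\label{s5}

We write $L=\log X$, and $\delta_\chi=1$ or $0$ according to whether $\chi$ is principal or not. GRH enters only through the standard estimate
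\begin{equation}\label{grh}
\sum_{p\leq y}\chi(p)p^{it}\log p=\delta_\chi\int_0^yv^{it}\,dv+O\big(y^{1/2}\log^2(Qy(2+|t|))\big),
\end{equation}
valid for any character $\chi$ modulo $Q$, any $y\geq1$ and any $t\in\R$. This follows from the truncated explicit formula for $L(s-it,\chi)$, as in~\cite[Chapters 19--20]{Dav}.

The following consequence is classical (cf.~\cite{BH}). We include a short proof, since we need it for large moduli.

\begin{lemma}\label{larch}
Let $\chi$ be a character modulo $Q\leq X^3$. For $0\leq x\leq X$ and $|\beta|\leq1$ we have
\[
\sum_{p\leq x}\chi(p)\e(\beta p)\log p=\delta_\chi I(x,\beta)+O\big(X^{1/2}(1+|\beta|X)^{1/2}L^2\big).
\]
\end{lemma}
\begin{proof}
Let $Z=1+|\beta|X$ and $2\leq y\leq X$. Fix a smooth compactly supported function $V$ which equals $1$ on $[-\log2,0]$, and write
\[
V(z)\e(\beta ye^z)=\int_\R W(t)e^{itz}\,dt .
\]
The left hand side has $L^2$ norm $O(1)$, and its derivative has $L^2$ norm $O(Z)$. By Plancherel's identity, $\int|W(t)|^2(1+t^2/Z^2)\,dt\ll1$. The Cauchy--Schwarz inequality then gives
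\[
\int_\R|W(t)|\log^2(Qy(2+|t|))\,dt\ll Z^{1/2}L^2 .
\]
For $y/2\leq v\leq y$ we have $\e(\beta v)=\int W(t)(v/y)^{it}\,dt$. Hence, by~\eqref{grh},
\[
\sum_{y/2<p\leq y}\chi(p)\e(\beta p)\log p=\delta_\chi\int_{y/2}^y\e(\beta v)\,dv+O\big(y^{1/2}Z^{1/2}L^2\big).
\]
We conclude by summing over $y=x,x/2,x/4,\dots$.
\end{proof}

Now let $Q=q^2b$ and consider the function
\[
\Phi(n):=\one_{n\equiv h\md q}\e(an/Q)
\]
on $(\Z/Q\Z)^\times$. We expand it as $\Phi=\sum_{\chi\md Q}\gamma_\chi\chi$. The coefficient of the principal character is $m_{q,h}(\xi)$, and Parseval's identity gives
\[
\sum_\chi|\gamma_\chi|^2=\frac1{\varphi(q)}.
\]

The kernel of the reduction map $(\Z/Q\Z)^\times\to(\Z/qb\Z)^\times$ consists of the classes $1+qbk$. Since $\Phi$ is supported on $n\equiv h\md q$, we have
\[
\Phi\big(n(1+qbk)\big)=\Phi(n)\e(ank/q)=\Phi(n)\e(ahk/q).
\]
Comparing the expansions of the two sides, we see that $\gamma_\chi=0$ unless $\chi(1+qbk)=\e(ahk/q)$ for all $k$. Two characters with this property differ by a character induced from one modulo $qb$. So at most $\varphi(qb)\leq b\varphi(q)$ of the coefficients are non-zero, and the Cauchy--Schwarz inequality gives
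\begin{equation}\label{l1}
\sum_\chi|\gamma_\chi|\leq b^{1/2}.
\end{equation}

A prime $p\equiv h\md q$ which divides $Q$ must divide $b$. Therefore
\[
S(x,\xi+\beta;q,h)=\sum_{\chi\md Q}\gamma_\chi\sum_{p\leq x}\chi(p)\e(\beta p)\log p+O(\log b).
\]
Theorem~\ref{t3} now follows from Lemma~\ref{larch} and~\eqref{l1}.\qed

\section{Proof of Lemma~\ref{lapp}}\label{s6}

The case $F=g$ is immediate. We have
\[
\widehat g(\alpha)=\kappa\sum_\xi\widehat w(\xi)\sum_{n\leq N}\e((\alpha-\xi)n),
\]
where $\xi$ runs over the fractions modulo $1$ with denominator at most $P$. All these fractions but the one nearest to $\alpha$ are at distance at least $\frac12P^{-2}$ from it, and together they contribute $O(P^4)$. If $\alpha=a/s+\beta$ is major, the nearest one contributes $\kappa\widehat w(a/s)I(N,\beta)+O(P)$. If $\alpha$ is minor, it contributes $O(N/P)$.

We turn to $f_1$, and we begin by switching the large divisors. Let $n\leq N$ be an odd prime, and let $d'$ be an odd divisor of $n-1$. Write $(n-1)/d'=2^kd$ with $d$ odd, so that $k=v_2(n-1)\geq1$. Then $\chi_4(d')=\chi_4(d)\eta_k(n)$, and the condition $d'\geq N/D$ becomes $2^kd\leq(n-1)D/N$. Hence, for every prime $n\leq N$,
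\begin{equation}\label{f1}
f_1(n)=\log n\sum_{k\geq0}\ \sum_{d\leq D_k(n)}\chi_4(d)\eta_k(n)\one_{d\mid n-1},
\end{equation}
where
\[
D_0(t):=D,\qquad D_k(t):=\frac{(t-1)D}{2^kN}\quad(k\geq1).
\]

Fix $k$ and an odd $d$. The condition $d\leq D_k(n)$ restricts $n$ to an interval. If $k=0$, the function $\eta_k(n)\one_{d\mid n-1}$ is the indicator of the class $1$ modulo $d$. If $k\geq1$, it is, up to sign, the difference of the indicators of the two reduced classes $1\pm2^kd$ modulo $2^{k+2}d$. Thus $\widehat f_1(\alpha)$ is a signed sum of exponential sums over primes in an interval and a reduced class modulo $q$. Here $q\leq4D$, and each modulus occurs at most twice.

\subsection{The minor arcs}

Let $\alpha$ be minor. By Dirichlet's theorem there is a reduced fraction $a/s$ with $s\leq N/P$ and $|\alpha-a/s|\leq P/(sN)\leq s^{-2}$, and necessarily $s>P$. For each $q\leq4D$ let $s_q$ be the denominator provided by Lemma~\ref{lall} with $X=N$. Then
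\[
\widehat f_1(\alpha)\ll N^{3/4}D^{1/2}L^2+L\sum_{q\leq4D}\min\Big(\frac N{qs_q},\frac1{\|qs_q\alpha\|}\Big).
\]
The first term is $NL^{-18}$. The moduli with $s_q>L^9$ contribute $O(NL^{-7})$. For the other moduli we put $m=qs_q\leq N^{1/2}$, and we note that each $m$ arises at most $L^9$ times. By Vinogradov's lemma~\cite[Lemma 2.2]{Vau}, these moduli contribute
\[
\ll L^{10}\sum_{m\leq N^{1/2}}\min\Big(\frac Nm,\frac1{\|m\alpha\|}\Big)\ll L^{11}\Big(\frac Ns+N^{1/2}+s\Big)\ll NL^{-9}.
\]
Thus $\widehat f_1(\alpha)\ll NL^{-7}$.

\subsection{The major arcs}

Let $\alpha=\xi+\beta$ with $\xi=a/s$, $(a,s)=1$, $s\leq P$ and $|\beta|\leq P/N$. For each modulus $q$ we write $\xi=aq^2/(q^2s)$ and apply Theorem~\ref{t3} with $b=s$. The total error is $O(DPN^{1/2}L^2)=O(NL^{-18})$. Hence, by~\eqref{f1},
\begin{equation}\label{maj}
\widehat f_1(\alpha)=\int_1^N\e(\beta t)\sum_{k\geq0}\Sigma_k(D_k(t))\,dt+O(NL^{-18}),
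\end{equation}
where
\[
\Sigma_k(y):=\sum_{d\leq y}\chi_4(d)\,\E\big[\eta_k(n)\one_{d\mid n-1}\e(\xi n)\big].
\]

If $k\geq1$ and $2^{k+2}\nmid s$, then every term of $\Sigma_k$ vanishes. Indeed, let $s'$ be the odd part of $s$, and let $d$ be odd. Translation by $2^{k+1}ds'$ permutes the reduced classes modulo $2^{k+2}ds'$. It changes the sign of $\eta_k$ and preserves the other two factors. So we need only consider $k$ with $2^k\leq s$.

To complete the sums over $d$ we use the estimate
\begin{equation}\label{tail}
\sum_{\substack{d\leq y\\ (d,s)=1}}\frac{\chi_4(d)}{\varphi(d)}=\kappa\prod_{p\mid s}\kappa_p^{-1}+O\big(\tau(s)y^{-1/2}\big)\qquad(y>0).
\end{equation}
To prove it, write $\one_{(d,s)=1}\,d/\varphi(d)=\sum_{m\mid d}\nu(m)$. Here $\nu$ is multiplicative and supported on squarefree numbers, with $\nu(p)=-1$ if $p\mid s$ and $\nu(p)=1/(p-1)$ otherwise. We then insert the formula $\sum_{n\leq z}\chi_4(n)/n=\frac\pi4+O(z^{-1/2})$, valid for all $z>0$, and note that $\sum_m|\nu(m)|m^{-1/2}\ll\tau(s)$.

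In $\Sigma_k(y)$ we factor the odd number $d$ as $d_1d_2$, where $d_1\mid s^\infty$ and $(d_2,s)=1$. By the Chinese remainder theorem,
\[
\E\big[\eta_k(n)\one_{d\mid n-1}\e(\xi n)\big]=\frac1{\varphi(d_2)}\E\big[\eta_k(n)\one_{d_1\mid n-1}\e(\xi n)\big],
\]
and the last average is at most $1/\varphi(d_1)$ in absolute value. We sum over $d_2\leq y/d_1$ using~\eqref{tail}, and then over all $d_1$. Since $\sum_{d_1\mid s^\infty}d_1^{1/2}/\varphi(d_1)\ll\tau(s)$, we obtain
\[
\Sigma_k(y)=\kappa\,\E\Big[\eta_k(n)\e(\xi n)\prod_{\substack{p\mid s\\ p>2}}\frac{\rho_p(n-1)}{\kappa_p}\Big]+O\big(\tau(s)^2y^{-1/2}\big).
\]

The main term here also vanishes for the values of $k$ that we discarded, so we may sum it over all $k\geq0$. This replaces $\eta_k(n)$ by $\rho_2(n-1)$. If $s$ is odd, this factor is independent of the others and has average $1$. In either case the sum equals $\kappa\widehat w(\xi)$, by~\eqref{what}.

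Finally, for $2^k\leq s$ we have $D_k(t)\geq(t-1)D/(PN)$. The error terms therefore contribute $O(P^AND^{-1/2})=O(N^{4/5})$ to~\eqref{maj}. Thus $\widehat f_1(\alpha)=\kappa\widehat w(\xi)I(N,\beta)+O(NL^{-18})$, and the proof is complete.\qed

\section{Proof of Lemma~\ref{lsv}}\label{s7}

The lemma could be extracted from the work of Henriot~\cite{Hen}, but since we can afford to lose $L^\eps$ a direct argument is short. We may assume $M\geq4$. Let $z=N^{1/(\eps\log L)}$. In the sum
\[
f*f(M)=\sum_nf(n)f(M-n)
\]
we write $n-1=d_1k_1$ and $M-n-1=d_2k_2$, where $d_i$ has no prime factor exceeding $z$ and $k_i$ has only such prime factors. Each $k_i$ has at most $\eps\log L$ prime factors, counted with multiplicity, so $\rho(k_i)\leq L^\eps$. The terms with $n\leq z$ or $M-n\leq z$ contribute $O(N^{1/2})$.

Next we remove the terms with $\max(d_1,d_2)>N^{1/10}$. Let $C$ be a large constant and let $\delta=C/\log z$. By Rankin's trick, the number of such $n$ is
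\[
\ll N^{1-\delta/10}\prod_{p\leq z}(1-p^{\delta-1})^{-1}\ll_CNL^{1-C\eps/10}\leq NL^{-100},
\]
provided that $C$ is large enough in terms of $\eps$. By H\"older's inequality and the bound $\sum_{m\leq N}\tau(m)^4\ll NL^{15}$, these terms contribute $O(N)$.

Now fix $d_1,d_2\leq N^{1/10}$. We must have $(d_1,d_2)\mid M-2$, and $n$ lies in a single class modulo $[d_1,d_2]$. For each prime $p\leq z$ not dividing $d_1d_2M(M-1)(M-2)$, the integer $n$ avoids the four distinct classes $0,1,M-1,M$ modulo $p$. By Brun's sieve~\cite[Theorem 2.2]{HR}, the number of such $n\leq N$ is
\[
\ll\frac N{[d_1,d_2]}\prod_{\substack{p\leq z\\ p\nmid d_1d_2M(M-1)(M-2)}}\Big(1-\frac4p\Big)\ll\frac N{[d_1,d_2]}\,\frac{(\log L)^4}{(\log z)^4}.
\]
Summing over all $z$-smooth $d_1,d_2$ with $(d_1,d_2)\mid M-2$, we have
\[
\sum_{d_1,d_2}\frac{\rho(d_1)\rho(d_2)}{[d_1,d_2]}\ll\prod_{p\leq z}\Big(1+\frac{2\rho(p)}p\Big)\prod_{p\mid M-2}\Big(1+\frac Ap\Big)\ll(\log z)^2(\log L)^A,
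\]
since $\rho(p)=1+\chi_4(p)$. Altogether,
\[
f*f(M)\ll N+NL^{2+2\eps}(\log z)^{-2}(\log L)^A\ll NL^{3\eps}.
\]
As $\eps$ is arbitrary, the lemma follows.\qed

\end{document}
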